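\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\MM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\pmn}[1]{\|#1\|_{PM}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\intt}{int}

\begin{document}

\title[Duality for Delsarte- and Tur\'an-type problems]{Duality for Delsarte- and Tur\'an-type extremal problems on locally compact groups}
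\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extremal problems of Delsarte and Tur\'an ask for the largest integral of a normalized positive definite function under sign restrictions. Strong duality is known for both on locally compact Abelian groups, and, under a regularity assumption on the sets, for general two-sided restrictions on compact Gelfand pairs.

We prove strong duality on every locally compact group, for two-sided restrictions on arbitrary sets and for general goal and normalizing functionals. The dual optimum is attained whenever it is finite. For one-sided restrictions it is attained by a measure.

We also show that measures give the correct dual for all two-sided restrictions if and only if the group is discrete. Every non-discrete group contains an open set whose Tur\'an problem has a duality gap with respect to measures, and an open set for which the dual formed with the usual support of distributions violates even weak duality.
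\end{abstract}

\maketitle

\section{Introduction}

Delsarte \cite{Del} bounded the size of codes by optimizing over positive definite functions with prescribed signs. His scheme also gives the sphere packing bound of Cohn and Elkies \cite{CE}, and it has been studied in non-commutative settings such as hyperbolic space, see Cohn, Zhao \cite{CZ}. If the functions must vanish outside a given set, instead of being non-positive there, one obtains the Tur\'an problem, which goes back to Siegel \cite{Siegel}.

Throughout, $G$ is a locally compact Hausdorff group with neutral element $e$ and left Haar measure $\lambda$. We denote by $P$ the cone of real-valued, continuous, compactly supported positive definite functions on $G$. For a measure or other linear functional $\nu$, we write $\nu\gg0$ if $\nu(f)\ge0$ for all $f\in P$.

\begin{definition}
Let $\Omega\subseteq G$ be symmetric, with $e\in\intt\Omega$, and let $\Omega^c:=G\setminus\Omega$. The \textbf{Delsarte constant} and the \textbf{Tur\'an constant} of $\Omega$ are
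\begin{align*}
D(\Omega)&:=\sup\Bigl\{\int_G f\dd\lambda: f\in P,\ f(e)=1,\ f|_{\Omega^c}\le0\Bigr\},\\
T(\Omega)&:=\sup\Bigl\{\int_G f\dd\lambda: f\in P,\ f(e)=1,\ f|_{\Omega^c}=0\Bigr\}.
\end{align*}
\end{definition}

Proposition \ref{prop:classes} compares $P$ with the larger function classes used in the literature. Both problems are instances of the \emph{two-sided} problem, in which $f\le0$ outside a set $\Omega_+$ and $f\ge0$ outside a set $\Omega_-$. More generally, the integral and the value at $e$ may be replaced by other linear functionals.

Strong duality was proved for finite Abelian groups by Matolcsi, Ruzsa \cite{MR}, for $\ZZ^d$ by R\'ev\'esz \cite{Rev} (see also Virosztek \cite{Vir}), and on spheres by Arestov, Babenko \cite{AB}. In $\RR^d$ it is due to Cohn, de Laat, Salmon \cite{CLS} for sphere packing, to Gabardo \cite{Gab} for the Tur\'an problem on a ball, and to Kolountzakis, Lev, Matolcsi \cite{KLM} for sets with continuous boundary.

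Three recent papers are closest to ours. Berdysheva, Farkas, Ga\'al, Ramabulana and R\'ev\'esz \cite[Theorem 5.3]{LCA} proved strong duality for the one-sided problem on locally compact Abelian (LCA) groups. They allow an arbitrary set $\Omega$ and a strictly positive definite normalizing functional, and their dual variables are measures. In \cite{Gelfand} the same authors treated two-sided restrictions on compact Gelfand pairs, again with measures, but under a regularity condition on $\Omega_\pm^c$ called Assumption~O. Broucke and R\'ev\'esz \cite{BR} then proved strong duality and dual attainment for the Tur\'an problem on any open set in an LCA group, and discussed Delsarte-type extensions in that setting. Their dual variables are mild distributions that \emph{vanish strongly} on $\Omega$, that is, annihilate all test functions which are zero on $\Omega^c$.

Our main result, Theorem \ref{thm:main}, covers the two-sided problem on every locally compact group. The group need not be Abelian, amenable or unimodular, the sets need no regularity, and the normalizing functional only has to make the problem feasible. The theorem contains \cite[Theorem 5.3]{LCA}, see Remark \ref{rem:LCA}, and it passes to homogeneous spaces, in particular to non-compact Gelfand pairs. Here is the case of the Delsarte constant.

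\begin{theorem}\label{thm:first}
Let $G$ be a locally compact group and let $\Omega\subseteq G$ be symmetric with $e\in\intt\Omega$. Then $D(\Omega)$ is the infimum of all $s\in\RR$ such that $s\delta_e-\lambda+\kappa\gg0$ for some positive Radon measure $\kappa$ supported in $\overline{\Omega^c}$. If finite, the infimum is attained.
\end{theorem}

For two-sided restrictions, the dual variables in Theorem \ref{thm:main} are in general limits of measures. Gabardo \cite{Gab} already met a dual extremizer that is not a measure, but this does not exclude that measures give the right \emph{value}. Indeed, they do so under Assumption O, also on non-compact groups (Theorem \ref{thm:O}). One would like to drop that assumption, and so extend the theorem of \cite{LCA} to two-sided restrictions with its dual problem unchanged. We show that this is impossible on every non-discrete group. For open $\Omega$ put
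\begin{align*}
T_M(\Omega)&:=\inf\{s: s\delta_e-\lambda+\kappa\gg0\text{ for a real Radon measure $\kappa$ with }\supp\kappa\subseteq\Omega^c\},\\
T_0(\Omega)&:=\sup\Bigl\{\int_G f\dd\lambda: f\in P,\ f(e)=1,\ \supp f\subseteq\Omega\Bigr\}.
\end{align*}
Clearly $T_0\le T\le T_M$. The constant $T_0$ is the version of the Tur\'an constant used by Kolountzakis, R\'ev\'esz \cite{KR}. It is also the value of the dual problem in which the dual variable is only required to be supported in $\Omega^c$ in the usual distributional sense, see Remark \ref{rem:T0}.

\begin{theorem}\label{thm:gap}
If $G$ is discrete, then $T_0=T=T_M$. If $G$ is not discrete, then for every open, symmetric, relatively compact neighborhood $W$ of $e$ and every $\ve>0$ there are compact symmetric sets $E,E'\subseteq W\setminus\{e\}$ such that
\begin{enumerate}[\rm(a)]
\item $T(W\setminus E)\le\ve$ and $T_M(W\setminus E)\ge\frac13T(W)$;
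\item $T_0(W\setminus E')\le\ve$ and $T(W\setminus E')\ge\frac13T(W)-\ve$.
\end{enumerate}
\end{theorem}

Note that $T(W)>0$. By (a), Assumption O cannot be deleted from \cite{Gelfand}, even on the circle. By (b), the boundary condition cannot be deleted from the duality theorem of \cite{KLM}, and strong vanishing cannot be replaced by ordinary vanishing in \cite{BR}. It was observed in \cite{KLM}, by an example of Lev \cite{Lev}, that a lemma in their proof fails for irregular sets; part (b) shows that the conclusion fails too. The factor $\frac13$ is best possible (Remark \ref{rem:third}).

For the duality theorem we follow the plan of Ga\'al, R\'ev\'esz \cite{GR} and of \cite{LCA}: we show that the difference of the two relevant cones is the whole space. In place of the sign swap lemma of \cite{LCA} we use an identity for convolution squares together with Schur's product theorem, which needs no commutativity. The examples adapt the method of Kaufman \cite{Kau} for constructing K\"orner's Helson sets of multiplicity \cite{Kor}, in the form using Riesz products and a lemma of Kahane that appears in Lev, Olevskii \cite{LO}. Part (b) is a quantitative, positive definite version of that construction. Part (a) needs an additional family of auxiliary measures.

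Sections \ref{sec:fa} and \ref{sec:back} contain the preliminaries. Section \ref{sec:cone} proves the dual cone intersection formula, and Section \ref{sec:main} the duality theorems. Theorem \ref{thm:gap} is proved in Section \ref{sec:gap}.

\section{The functional analysis approach}\label{sec:fa}

The two lemmas of this section are elementary facts about a real vector space $X$ without topology. All cones are convex and contain $0$. The first lemma removes the strict positivity assumed in \cite[Lemma 2.3]{LCA}.

\begin{lemma}\label{lem:lagrange}
Let $C\subseteq X$ be a cone and let $\rho,\sigma$ be linear functionals such that $\sigma(f)=1$ for some $f\in C$. Then
\[
\alpha:=\inf\{\rho(f):f\in C,\ \sigma(f)=1\}=\sup\{s\in\RR:\rho-s\sigma\ge0\text{ on }C\},
\]
and the supremum is attained if $\alpha>-\infty$.
\end{lemma}

\begin{proof}
If $\rho-s\sigma\ge0$ on $C$, then $s\le\alpha$. Suppose that $\alpha$ is finite and put $\varphi:=\rho-\alpha\sigma$. By homogeneity, $\varphi(f)\ge0$ whenever $f\in C$ and $\sigma(f)>0$. Choose $f_n\in C$ with $\sigma(f_n)=1$ and $\varphi(f_n)\to0$. For any $f\in C$ and $t>|\sigma(f)|$ we obtain $0\le\varphi(f+tf_n)\to\varphi(f)$.
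\end{proof}

The second is an algebraic counterpart of the lemma of Jeyakumar, Wolkowicz \cite{JW} used in \cite{LCA}.

\begin{lemma}\label{lem:HB}
Let $R,S\subseteq X$ be cones with $R-S=X$, and let $\varphi$ be a linear functional that is non-negative on $R\cap S$. Then there is a linear functional $\tau$ with $\tau\ge0$ on $S$ and $\varphi-\tau\ge0$ on $R$.
\end{lemma}

\begin{proof}
Put $N(x):=\inf\{\varphi(p):p\in R,\ p-x\in S\}$. By assumption the set is non-empty. If $p$ is admissible for $x$ and $p'$ for $x'$, then $p+p'$ is admissible for $x+x'$. For $x'=-x$ this gives $\varphi(p)\ge-\varphi(p')$. Hence $N$ is finite and sublinear, and the Hahn--Banach theorem provides a linear $\tau\le N$. For $x\in R$ take $p=x$ to get $\tau(x)\le\varphi(x)$. For $x\in S$ the element $p=0$ is admissible for $-x$, so $\tau(-x)\le0$.
\end{proof}

\section{Background material on positive definite functions}\label{sec:back}

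\subsection{Convolution squares}
We write $C_c(G)$ for the \emph{real-valued} continuous functions of compact support. A Radon measure is a difference of two positive linear functionals on $C_c(G)$. Every $f\in P$ is even, that is, $f(x^{-1})=f(x)$, and satisfies $|f|\le f(e)$. By Schur's theorem, $P$ is closed under pointwise products. For these and other standard facts see \cite[Chapter 3]{Fol}.

For $\xi,\eta\in C_c(G)$ put $\check\eta(x):=\eta(x^{-1})$, so that
\[
\xi\star\check\eta(x)=\int_G\xi(xz)\eta(z)\dd\lambda(z).
\]
The \emph{convolution square} $[\xi]:=\xi\star\check\xi$ belongs to $P$ and is supported in $(\supp\xi)(\supp\xi)^{-1}$.

\begin{lemma}\label{lem:cutoff}
Let $L\subseteq O\subseteq G$ be symmetric sets, with $L$ compact and $O$ open. There is a difference $\phi$ of two convolution squares such that $0\le\phi\le1$, $\phi|_L=1$ and $\supp\phi\subseteq O$.
\end{lemma}

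\begin{proof}
Take a compact symmetric neighborhood $U$ of $e$ with $LU^3\subseteq O$. Let $\eta\ge0$ have integral $1$ and support in $U$. Let $0\le\xi\le1$ equal $1$ on $LU$ and have support in $LU^2$. Then $\xi\star\check\eta$ has the three listed properties, and so does its even part
\[
\phi:=\tfrac12(\xi\star\check\eta+\eta\star\check\xi)=\bigl[\tfrac12(\xi+\eta)\bigr]-\bigl[\tfrac12(\xi-\eta)\bigr].\qedhere
\]
\end{proof}

\subsection{Spaces of functions and functionals}
Our space of test functions is $Y:=P-P$. We call a linear functional on $Y$ a \emph{quasimeasure} if it is bounded on
\[
P_L:=\{f\in P:\supp f\subseteq L,\ f(e)\le1\}
\]
for every compact $L\subseteq G$. Every Radon measure restricts to a quasimeasure; the restriction depends only on its even part.

These objects are familiar. A real even element $f$ of the Fourier algebra $A(G)$ is a difference $f_1-f_2$ of real positive definite functions with $f_1(e)+f_2(e)=\|f\|_{A(G)}$, and $P\subseteq A(G)$, see Eymard \cite{Eym}. Multiplying by a function from Lemma \ref{lem:cutoff}, we see that $Y$ consists of the real, even, compactly supported elements of $A(G)$, and that quasimeasures are the real even functionals which are locally pseudomeasures. On $\RR^d$ they are thus distributions.

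\begin{lemma}\label{lem:auto}
A linear functional $\nu$ on $Y$ with $\nu\gg0$ is a quasimeasure.
\end{lemma}

\begin{proof}
Otherwise there are a compact $L$ and $f_n\in P_L$ with $\nu(f_n)\ge4^n$. Then $f:=\sum_n2^{-n}f_n$ and $f-2^{-n}f_n$ belong to $P$. Hence $\nu(f)\ge2^n$ for all $n$, which is absurd.
\end{proof}

For closed symmetric sets $A,B\subseteq G$ define
\begin{align*}
Q&:=\{f\in C_c(G):f|_A\le0,\ f|_B\ge0\},\\
\MM(A,B)&:=\{\kappa_B-\kappa_A:\kappa_A,\kappa_B\text{ positive Radon measures supported in $A$, $B$}\}.
\end{align*}
Let $\CN(A,B)$ be the closure of $\MM(A,B)$ in the space of quasimeasures, for the topology of pointwise convergence on $Y$.

\begin{lemma}\label{lem:bipolar}
A quasimeasure belongs to $\CN(A,B)$ if and only if it is non-negative on $Q\cap Y$. If $G$ is discrete, every such quasimeasure is given by an element of $\MM(A,B)$.
\end{lemma}

\begin{proof}
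Testing with point masses shows that $f\in Y$ lies in $Q$ if and only if $\tau(f)\ge0$ for all $\tau\in\MM(A,B)$. The first claim is now the bipolar theorem. If $G$ is discrete, then $Y$ consists of all even, finitely supported functions, so a functional on $Y$ is given by an even function on $G$. Testing with $\pm\one_{\{x,x^{-1}\}}$ shows that this function is non-negative off $A$ and non-positive off $B$.
\end{proof}

In particular, $\CN(A,A)$ consists of the quasimeasures that vanish strongly on $G\setminus A$, in the terminology of \cite{BR}.

\section{A dual cone intersection formula}\label{sec:cone}

The key fact is that any test function can be made positive definite by increasing it in an arbitrarily small neighborhood of $e$.

\begin{theorem}\label{thm:key}
For every $y\in Y$ and every neighborhood $V$ of $e$ there is $q\in P$ with $q\ge0$, $\supp q\subseteq V$ and $y+q\in P$.
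\end{theorem}

\begin{proof}
Take a non-zero convolution square $r\ge0$ supported in $V$, and a compact neighborhood $U$ of $e$ such that $r>0$ on $UU^{-1}$. Write $y=f_1-f$ with $f_1,f\in P$. By Lemma \ref{lem:cutoff} there is $\phi=[\xi]-[\zeta]$ equal to $1$ on $\supp f$.

A partition of unity gives $\xi=\xi_1+\dots+\xi_N$, where each $\xi_i\in C_c(G)$ is supported in a right translate of $U$. Then $w:=N\sum_i[\xi_i]\in P$ is supported in $UU^{-1}$. Expanding by bilinearity, we find
\begin{equation}\label{eq:pinch}
w-[\xi]=\sum_{i<j}[\xi_i-\xi_j].
\end{equation}
Consequently $w-\phi\in P$. Since $f\phi=f$, Schur's theorem yields $fw\in P$ and
\[
y+fw=f_1+f\cdot(w-\phi)\in P.
\]
For a sufficiently large constant $c$, the function $q:=fw+cr$ is non-negative and has all the required properties.
\end{proof}

\begin{proposition}\label{prop:cone}
Let $A,B$ be closed symmetric sets with $e\notin A$, and let $\varphi$ be a quasimeasure that is non-negative on $P\cap Q$. Then $\varphi-\tau\gg0$ for some $\tau\in\CN(A,B)$. If $A\cap B=\emptyset$, one can take $\tau\in\MM(A,B)$.
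\end{proposition}

\begin{proof}
For $V=G\setminus A$, the function $q$ of Theorem \ref{thm:key} belongs to $Q$. Hence $P-(Q\cap Y)=Y$. Lemma \ref{lem:HB} gives a linear functional $\tau$ on $Y$, non-negative on $Q\cap Y$, with $\varphi-\tau\gg0$. By Lemma \ref{lem:auto}, $\varphi-\tau$ is a quasimeasure. So is $\tau$, and $\tau\in\CN(A,B)$ by Lemma \ref{lem:bipolar}.

Now let $A\cap B=\emptyset$. We claim that $P-Q=C_c(G)$. Let $f\in C_c(G)$ be supported in a compact symmetric set $L$. Lemma \ref{lem:cutoff} provides $\phi_A$, equal to $1$ on $L\cap A$ and to $0$ on $B$, and $\phi_B$, equal to $1$ on $L\cap B$ and to $0$ on $A$. The function $y:=\|f\|_\infty(\phi_B-\phi_A)\in Y$ satisfies $y-f\in Q$. With $q$ as above, $f=(y+q)-(y-f+q)\in P-Q$.

Extend $\varphi$ linearly to $C_c(G)$ in any way. Lemma \ref{lem:HB} now gives a linear functional $\tau$ on $C_c(G)$, non-negative on $Q$, with $\varphi-\tau\gg0$. Locally compact groups are normal, so there is a continuous $\chi:G\to[0,1]$ with $\chi|_A=1$ and $\chi|_B=0$. The functionals
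\[
\kappa_A(f):=-\tau(\chi f),\qquad\kappa_B(f):=\tau((1-\chi)f)
\]
are positive, hence Radon measures. If $f|_A=0$, then $\pm\chi f\in Q$ and $\kappa_A(f)=0$. Thus $\supp\kappa_A\subseteq A$, and likewise $\supp\kappa_B\subseteq B$. So $\tau=\kappa_B-\kappa_A\in\MM(A,B)$.
\end{proof}

\section{The dual of the two-sided problem and strong duality}\label{sec:main}

Let $\Omega_+,\Omega_-\subseteq G$ be symmetric sets with $e\in\intt\Omega_+$. Put $A:=\overline{\Omega_+^c}$ and $B:=\overline{\Omega_-^c}$, so that $e\notin A$. For quasimeasures $\rho$ and $\sigma$, for example arbitrary real Radon measures, consider the primal problem
\[
\alpha:=\inf\{\rho(f):f\in\FF\},\qquad\FF:=\{f\in P:f|_{\Omega_+^c}\le0,\ f|_{\Omega_-^c}\ge0,\ \sigma(f)=1\},
\]
and the two dual problems
\begin{align*}
\omega&:=\sup\{s\in\RR:\rho-s\sigma-\tau\gg0\text{ for some }\tau\in\CN(A,B)\},\\
\omega_M&:=\sup\{s\in\RR:\rho-s\sigma-\tau\gg0\text{ for some }\tau\in\MM(A,B)\}.
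\end{align*}

\begin{theorem}\label{thm:main}
Let $G$ be a locally compact group, let $\Omega_\pm,\rho,\sigma$ be as above, and suppose that $\FF\ne\emptyset$.
\begin{enumerate}[\rm(a)]
\item We have $\alpha=\omega$. If this value is finite, the supremum defining $\omega$ is attained.
\item Suppose that $A\cap B=\emptyset$ (for instance, $\Omega_-=G$), or that $G$ is discrete. Then $\alpha=\omega_M$. If this value is finite, the supremum defining $\omega_M$ is attained.
\end{enumerate}
\end{theorem}

\begin{proof}
By continuity, $\FF=\{f\in P\cap Q:\sigma(f)=1\}$. If $f\in\FF$ and $(s,\tau)$ is admissible for $\omega$, then $\rho(f)-s\ge\tau(f)\ge0$. Hence $\omega_M\le\omega\le\alpha$, which settles the case $\alpha=-\infty$. If $\alpha$ is finite, then $\varphi:=\rho-\alpha\sigma$ is non-negative on $P\cap Q$ by Lemma \ref{lem:lagrange}. Apply Proposition \ref{prop:cone} and, in the discrete case, Lemma \ref{lem:bipolar}.
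\end{proof}

Theorem \ref{thm:first} is the case $\Omega_+=\Omega$, $\Omega_-=G$, $\rho=-\lambda$, $\sigma=\delta_e$. The assumption $\FF\neq\emptyset$ cannot be omitted: $\sigma=0$ and $\rho=-\delta_e$ give $\alpha=+\infty$ and $\omega=-\infty$.

\begin{remark}[The support version]\label{rem:T0}
Let $\Omega$ be open and put $S:=\{f\in Y:\supp f\subseteq\Omega\}$. Theorem \ref{thm:key} gives $P-S=Y$. By Lemmas \ref{lem:lagrange}, \ref{lem:HB} and \ref{lem:auto}, $T_0(\Omega)$, if finite, is the least $s$ such that $s\delta_e-\lambda-\tau\gg0$ for some quasimeasure $\tau$ vanishing on $S$.
\end{remark}

Next we enlarge the class of admissible functions.

\begin{proposition}\label{prop:classes}
\begin{enumerate}[\rm(a)]
\item If $G$ is amenable and $\rho,\sigma$ are Radon measures, then $\alpha$ does not change when $P$ is replaced by the cone of all real continuous positive definite functions that are integrable for $|\rho|+|\sigma|$.
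\item If $G$ is unimodular and $\Omega$ is relatively compact, then $D(\Omega)$ does not change when $P$ is replaced by the cone of all real continuous positive definite functions in $L^1(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Reiter's condition there is a net of convolution squares $0\le k\le1$ tending to $1$ uniformly on compact sets. If $f$ is admissible in the larger class, then $fk\in P\cap Q$, $\rho(fk)\to\rho(f)$ and $\sigma(fk)\to1$.

(b) Let $f\in L^1(G)$ be admissible. Fix a compact symmetric neighborhood $U$ of $e$ and put $L:=U\overline\Omega U$. Lemma \ref{lem:cutoff} and Theorem \ref{thm:key} give $\psi\in P$ with $\psi\le0$ on $\Omega^c$ and $\psi=-1$ on $L\cap\Omega^c$.

Let $\ve>0$. Choose an even $u\in C_c(G)$, $u\ge0$, with integral $1$ and support in $U$, such that $|u\star f\star u-f|\le\ve$ on $L$. Then choose an even $\phi\in C_c(G)$, with $0\le\phi\le1$ and $\phi=1$ on $ULU$, such that $\eta:=\|(1-\phi)f\|_1\le\ve\|u\|_2^{-2}$. Convolution with $f$ is a positive operator on $L^2(G)$, and convolution with $(1-\phi)f$ has norm at most $\eta$. So convolution with $\phi f+\eta\delta_e$ is positive, and therefore
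\[
g:=u\star(\phi f+\eta\delta_e)\star u\in P.
\]
We have $|g-f|\le2\ve$ on $L$, $g\le0$ off $L$, and $\int g\dd\lambda\ge\int f\dd\lambda$. Thus $g+2\ve\psi\in P$ is non-positive on $\Omega^c$. Normalize it and let $\ve\to0$.
\end{proof}

\begin{remark}[LCA groups]\label{rem:LCA}
Let $G$ be Abelian, written additively, let $\Omega_-=G$, and let $\rho,\sigma$ be even and translation bounded. By Proposition \ref{prop:classes}(a), $\alpha$ is also the value of the problem posed in the Wiener algebra, as in \cite{LCA}. If $\alpha$ is finite, Theorem \ref{thm:main}(b) gives a measure $\kappa\ge0$ supported in $A$ with $\nu:=\rho-\alpha\sigma+\kappa\gg0$. We may take $\kappa$ even, and then $\nu$ is of positive type in the usual sense. Fix a non-zero $r\in P$ with $r\ge0$. Applying $\nu$ to $2r-r(\cdot-x)-r(\cdot+x)\in P$ shows that $\kappa(r(\cdot-x))$ is bounded in $x$. So $\kappa$ and $\nu$ are translation bounded. This recovers \cite[Theorem 5.3]{LCA}, with feasibility in place of strict positive definiteness of $\sigma$.
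\end{remark}

\begin{remark}[Homogeneous spaces]
Let $K$ be a compact subgroup and let $\Omega_\pm$ be $K$-bi-invariant. The average $\Pi f(x):=\int_K\int_Kf(kxk')\dd k\dd k'$ preserves $P$ and $Q$. So the problem for $\rho,\sigma$ over bi-invariant functions has the same value as the unrestricted problem for $\rho\circ\Pi,\sigma\circ\Pi$. Theorem \ref{thm:main} applies to the latter, and composing a dual solution with $\Pi$ makes it bi-invariant. This gives strong duality on $G/K$, in particular on hyperbolic space.
\end{remark}

\begin{remark}[Sums of squares]
On a non-amenable group, $\nu\gg0$ can be a stronger condition than non-negativity on convolution squares. The case $A\cap B=\emptyset$ of Theorem \ref{thm:main}(b) remains true if $P$ is replaced, in both the primal and the dual problem, by the cone of finite sums of convolution squares. Indeed, \eqref{eq:pinch} gives Theorem \ref{thm:key} for this cone directly, and the rest of the proof is unchanged.
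\end{remark}

When $A$ and $B$ meet, measures still give the right value under a regularity condition. For compact Gelfand pairs this is proved in \cite{Gelfand}. A closed set satisfies \emph{Assumption O} if every open set that meets it does so in a set of positive Haar measure.

\begin{theorem}\label{thm:O}
Suppose that $A$ and $B$ satisfy Assumption O, that $\sigma=\delta_e$, and that $\rho$ is a Radon measure absolutely continuous with respect to $\lambda$. Put $O:=G\setminus(A\cap B)$. If $O$ is relatively compact, or if $G$ is amenable and $|\rho|(O)<\infty$, then $\alpha=\omega_M$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}(b) we may assume that $G$ is not discrete. Normalized non-negative convolution squares with shrinking supports then show that $\alpha\le0$. The measure $\rho_0:=\one_O\rho$ has an integrable density, and $\rho-\rho_0\in\MM(A,B)$.

Let $\mathcal S$ be the set of real continuous positive definite functions with $f(e)\le1$. It is convex and weak$^*$ compact in $L^\infty(G)$. Let $\mathcal L$ be the cone of measures in $\MM(A,B)$ with integrable density. If $f\in\mathcal S$ violates a sign condition, it does so on a set of positive measure, by Assumption O. In that case $\sup_{\tau\in\mathcal L}(\rho_0-\tau)(f)=\infty$. Otherwise $f$ vanishes off $O$, and this supremum equals $\rho(f)\ge\alpha f(e)\ge\alpha$; in the amenable case we use Proposition \ref{prop:classes}(a) here.

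By the minimax theorem \cite{Sion}, for each $s<\alpha$ there is $\tau\in\mathcal L$ with $(\rho_0-\tau)(f)\ge s$ for all $f\in\mathcal S$. Therefore $\rho-s\delta_e-(\tau+\rho-\rho_0)\gg0$, and $\omega_M\ge s$.
\end{proof}

\section{Duality gaps and the proof of Theorem \ref{thm:gap}}\label{sec:gap}

For discrete $G$ the equality $T_0=T$ is trivial, and $T=T_M$ follows from Theorem \ref{thm:main}(b). From now on $G$ is not discrete, and $W$ and $\ve$ are as in Theorem \ref{thm:gap}.

\subsection{Passing to an Abelian subgroup}

\begin{lemma}
The group $G$ has a closed subgroup $H$ that is either isomorphic to $\RR$, or is infinite, compact, metrizable and Abelian.
\end{lemma}

\begin{proof}
A connected locally compact group is compact or has a closed subgroup isomorphic to $\RR$, see \cite[Section 4.13]{MZ}. A totally disconnected one has a compact open subgroup, by van Dantzig's theorem. So we may assume that $G$ has an infinite compact subgroup. Every infinite compact group has an infinite Abelian subgroup, by Zelmanov \cite[Theorem 2]{Zel}; let $K$ be the closure of such a subgroup. Embed a countably infinite subgroup of $\ft K$ in a countable divisible group, and extend the embedding to a homomorphism on $\ft K$. The image is a countably infinite quotient of $\ft K$, and its dual is the required $H\subseteq K$.
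\end{proof}

Fix $H$, a Haar measure on it, and its dual $\Gamma$, which is $\RR$ or a countably infinite discrete group. Functions in $L^1(H)$ will be real-valued, and we write $\pmn\mu:=\|\ft\mu\|_\infty$. By Bochner's theorem, each $f\in P$ with $f(e)=1$ has a probability measure $m_f$ on $\Gamma$ such that
\begin{equation}\label{eq:bochner}
\int_Hf\mu=\int_\Gamma\ft\mu\dd m_f\qquad(\mu\in L^1(H)).
\end{equation}

We can choose characters $\gamma_n\to\infty$ in $\Gamma$ such that either $\gamma_n^2=1$ for all $n$, or $\gamma_n^2\to\infty$. Indeed, if $\Gamma$ is discrete and has only finitely many elements of order two, then squaring is finite-to-one. Put $c_n:=\operatorname{Re}\gamma_n$. By the Riemann--Lebesgue lemma,
\begin{equation}\label{eq:weak}
c_n\to0\quad\text{and}\quad c_n^2\to\theta\quad\text{weak$^*$ in }L^\infty(H),
\end{equation}
where $\theta=1$ or $\theta=\frac12$. A function $t=\frac1N\sum_{j=1}^Nc_{n_j}$ will be called a \emph{mean}.

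The next lemma turns information on $H$ into an upper bound on $G$.

\begin{lemma}\label{lem:down}
Let $V\subseteq H\cap W$ be a compact symmetric neighborhood of $e$ in $H$. There are a compact symmetric set $F_0\subseteq V\setminus\{e\}$, a function $\kappa_0\in L^1(H)$ vanishing off $F_0$, and $\delta>0$ with the following property. If $f\in P$ vanishes off $W$, $f(e)=1$ and $|\int_Hf\kappa_0|\le\delta$, then $\int_Gf\dd\lambda\le\ve$.
\end{lemma}

\begin{proof}
Take $v\in C_c(G)$ equal to $1$ on $W$. Take $u\in C_c(H)$, $u\ge0$, with integral $1$. Choose its support so close to $e$ that the convolution square $u\star\check u$ on $H$ is supported in $V$, and that $\|v(h^{-1}\cdot)-v\|_1\le\ve/2$ for $h\in\supp u$.

Write $f(x)=\langle\pi(x)\xi,\xi\rangle$ with a unitary representation $\pi$ and a unit vector $\xi$. Let $\pi(u):=\int_Hu(h)\pi(h)\dd h$ and $\pi(v):=\int_Gv(x)\pi(x)\dd\lambda(x)$. Then $\|\pi(u)\pi(v)-\pi(v)\|\le\ve/2$, so
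\[
\int_Gf\dd\lambda=\langle\pi(v)\xi,\xi\rangle\le\frac\ve2+\|v\|_1\|\pi(u)^*\xi\|
=\frac\ve2+\|v\|_1\Bigl(\int_Hf\cdot(u\star\check u)\Bigr)^{1/2}.
\]
Put $\delta:=\ve^2/(8\|v\|_1^2)$. Since $H$ is not discrete, $e$ has an open symmetric neighborhood $U$ in $H$ with $\int_Uu\star\check u\le\delta$. Take $F_0:=V\setminus U$ and $\kappa_0:=\one_{F_0}\cdot(u\star\check u)$. The last integral in the display is then at most $2\delta$.
\end{proof}

In the other direction we use an approximate form of the extension theorem of Herz \cite{Herz}.

\begin{lemma}\label{lem:up}
Let $f_0\in P$ with $f_0(e)=1$, let $t$ be a mean, $F\subseteq H$ compact and $\eta>0$. There is $g\in P$, vanishing wherever $f_0$ does, such that $g(e)=1$, $|g-f_0t|\le\eta$ on $F$, and $\int_Gg\dd\lambda\ge-\eta$.
\end{lemma}

\begin{proof}
By averaging, it suffices to treat $t=c_n$. If $H$ is open, let $g$ be $f_0t$ on $H$ and $0$ elsewhere. Then $g\in P$, and its integral is non-negative because $H$ is Abelian.

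Suppose that $H$ is not open, so that its compact subsets have $\lambda$-measure zero. Take $\zeta\in C_c(H)$ such that $\zeta\star\check\zeta$ equals $1$ at $e$ and is within $\eta/2$ of $1$ on $F$. With $\zeta_1:=\zeta\operatorname{Re}\gamma_n$ and $\zeta_2:=\zeta\operatorname{Im}\gamma_n$ we have
\[
\zeta_1\star\check\zeta_1+\zeta_2\star\check\zeta_2=t\cdot(\zeta\star\check\zeta)\qquad\text{on }H.
\]
Let $\varphi\in C_c(G)$ be non-negative, supported in a neighborhood $U$ of $e$, and normalized so that $\Phi:=[\varphi]|_H$ has integral $1$ on $H$. Put
\[
\xi_i(x):=\int_H\zeta_i(h)\varphi(h^{-1}x)\dd h,\qquad v:=[\xi_1]+[\xi_2]\in P.
\]
By Fubini's theorem, $[\xi_i]|_H=\zeta_i\star\check\zeta_i\star\Phi$, with convolutions taken in $H$. So, as $U$ shrinks to $e$, we have $v\to t\cdot(\zeta\star\check\zeta)$ uniformly on $H$. Moreover $\supp v\subseteq SUU^{-1}S^{-1}$ with $S:=\supp\zeta$, whence $\lambda(\supp v)\to0$. For small $U$, the function $g:=f_0v/v(e)$ has the required properties.
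\end{proof}

\subsection{Riesz products}
The following lemma is the inductive step. Part (i) is the argument of Kaufman and Kahane mentioned in the introduction.

\begin{lemma}\label{lem:riesz}
Let $F\subseteq H$ be compact and symmetric, and let $b:F\to[-\frac12,\frac12]$ be continuous and even. Let $\kappa\in L^1(H)$ vanish off $F$, and let $0<\eta<1$. Then there is a mean $t$ such that, for the compact symmetric set
\[
F':=\{x\in F:|t(x)-b(x)|\le\eta\},
\]
the following holds.
\begin{enumerate}[\rm(i)]
\item There is $\kappa'\in L^1(H)$ vanishing off $F'$ with $\pmn{\kappa'-\kappa}\le\eta$.
\end{enumerate}
Suppose that $b$ is constant, and that we are also given a compact $C\subseteq\Gamma$ and finitely many $\mu_i\in L^1(H)$ vanishing off $F$. Then we can ensure in addition:
\begin{enumerate}[\rm(i)]\setcounter{enumi}{1}
\item There are $\mu_i'\in L^1(H)$ vanishing off $F'$ with
\[
\|\mu_i'\|_1\le\|\mu_i\|_1+\eta,\qquad\pmn{\mu_i'}\le\pmn{\mu_i}+\eta,\qquad\sup_C|\ft{\mu_i'}-\ft{\mu_i}|\le\eta.
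\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $N$ for the moment. Say that a property of $(n_1,\dots,n_N)$ holds \emph{eventually} if it holds for all large $n_1$, then for all $n_2$ large in terms of $n_1$, and so on. This defines a filter, along which all limits in the $n_j$ are taken. They can be computed as iterated limits, starting with $n_N$.

Put $\beta:=b/\theta$, so that $|\beta|\le1$. For $s\in(1-\eta,1)$ consider on $F$ the functions
\[
t:=\frac1N\sum_{j=1}^Nc_{n_j},\qquad R_s:=\prod_{j=1}^N(1+s\beta c_{n_j})\ge0.
\]

\emph{Step 1: concentration.} Let $h\in L^1(H)$ vanish off $F$. By \eqref{eq:weak},
\begin{equation}\label{eq:mass}
\int|h|R_s\to\|h\|_1.
\end{equation}
Also $(c_n-sb)(1+s\beta c_n)\to-sb+s\beta\theta=0$ weak$^*$ on $F$. Hence for $i\ne j$ we have $\int|h|R_s(c_{n_i}-sb)(c_{n_j}-sb)\to0$. For $i=j$ use $(c_{n_j}-sb)^2\le4$ and \eqref{eq:mass}. Summing, we get $\limsup\int|h|R_s(t-sb)^2\le4\|h\|_1/N$. On $F\setminus F'$ we have $|t-sb|>\eta/2$, so
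\begin{equation}\label{eq:tail}
\limsup\int_{F\setminus F'}|h|R_s\le\frac{16\|h\|_1}{N\eta^2}.
\end{equation}

\emph{Step 2: separation of frequencies.} Let $g,h\in L^1(H)$. The transform of $hc_n$ is the average of the translates of $\ft h\in C_0(\Gamma)$ by $\gamma_n$ and $\gamma_n^{-1}$. So it is bounded by $\pmn h$ and tends to $0$ uniformly on compact sets. Since $\ft g\in C_0(\Gamma)$, it follows that
\[
\limsup_{n\to\infty}\pmn{g+hc_n}\le\max(\pmn g,\pmn h).
\]
Now let $h_J\in L^1(H)$ be given for all $J\subseteq\{1,\dots,N\}$, and put $Z:=\sum_Jh_J\prod_{j\in J}c_{n_j}$. Splitting off $c_{n_N}$ and using induction on $N$, we obtain
\begin{equation}\label{eq:sep}
\limsup\pmn Z\le\max_J\pmn{h_J},\qquad\ft Z\to\ft{h_\emptyset}\ \text{ uniformly on compact sets}.
\end{equation}

\emph{Step 3: proof of (i).} The sequences $(s^k)_{k\ge0}$ with $s\in(1-\eta,1)$ span a dense subspace of the real sequence space $c_0$. Indeed, an element of $\ell^1$ annihilating them defines a power series vanishing on an interval. So there are finitely many $s_l\in(1-\eta,1)$ and $a_l\in\RR$, \emph{independent of $N$}, such that the numbers
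\[
d_0:=\sum_la_l-1,\qquad d_k:=\sum_la_ls_l^k\quad(k\ge1)
\]
satisfy $|d_k|\,\|\kappa\|_1\le\eta/3$ for all $k\ge0$. Expanding the products gives
\[
\kappa\sum_la_lR_{s_l}-\kappa=\sum_Jd_{|J|}\,\kappa\beta^{|J|}\prod_{j\in J}c_{n_j}.
\]
Put $\kappa':=\one_{F'}\kappa\sum_la_lR_{s_l}$. From \eqref{eq:sep}, \eqref{eq:tail} and $\pmn\cdot\le\|\cdot\|_1$ we get
\[
\limsup\pmn{\kappa'-\kappa}\le\frac\eta3+\frac{16\|\kappa\|_1}{N\eta^2}\sum_l|a_l|.
\]
Thus, if $N$ is large enough, (i) holds eventually.

\emph{Step 4: proof of (ii).} Fix any $s\in(1-\eta,1)$ and put $\mu_i':=\one_{F'}\mu_iR_s$. The first inequality holds eventually by \eqref{eq:mass}. Apply \eqref{eq:sep} with $h_J=(s\beta)^{|J|}\mu_i$; as $\beta$ is constant, $\pmn{h_J}\le\pmn{\mu_i}$. Together with \eqref{eq:tail}, this shows that for large $N$ the other two inequalities hold eventually. There are finitely many requirements in (i) and (ii), so they can be met simultaneously.
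\end{proof}

\subsection{Construction of the sets}

\begin{proof}[Proof of Theorem \ref{thm:gap}(a)]
Take $F_0,\kappa_0,\delta$ from Lemma \ref{lem:down}; we may assume $\delta<1$. Let $C_0\subseteq C_1\subseteq\cdots$ be compact sets with union $\Gamma$, and put $\mu_{0,0}:=\kappa_0$. Suppose that $F_k$, $\kappa_k$ and $\mu_{0,k},\dots,\mu_{k,k}$ have been defined. Apply Lemma \ref{lem:riesz} to them, with $b=-\frac12$, $C=C_k$ and $\eta=2^{-k-1}\delta$. This produces $t_{k+1}$, $F_{k+1}$, $\kappa_{k+1}$ and $\mu_{i,k+1}$ for $i\le k$. Set $\mu_{k+1,k+1}:=\kappa_{k+1}$.

Let $E:=\bigcap_kF_k$. Then $t_k\to-\frac12$ uniformly on $E$. Adding up the errors, we have for $i\le k$
\begin{equation}\label{eq:mu}
\|\mu_{i,k}\|_1\le\|\kappa_i\|_1+\delta,\qquad\pmn{\mu_{i,k}}\le\pmn{\kappa_0}+\delta,\qquad\sup_{C_i}|\ft{\mu_{i,k}}-\ft{\kappa_0}|\le\delta.
\end{equation}

Let $f$ be admissible for $T(W\setminus E)$. Since $f|_E=0$, compactness gives $\sup_{F_k}|f|\to0$. By the first bound in \eqref{eq:mu}, $\int_Hf\mu_{i,k}\to0$ as $k\to\infty$, for each fixed $i$. The other two bounds and \eqref{eq:bochner} now give
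\[
\Bigl|\int_Hf\kappa_0\Bigr|\le\delta+(2\pmn{\kappa_0}+\delta)\,m_f(\Gamma\setminus C_i).
\]
Letting $i\to\infty$ and using Lemma \ref{lem:down}, we obtain $T(W\setminus E)\le\ve$.

Next let $f_0$ be admissible for $T(W)$. Let $g_k$ be given by Lemma \ref{lem:up} for $t=t_k$, $F=F_0$ and $\eta=1/k$. The functions $f_k:=\frac13f_0+\frac23g_k\in P$ vanish off $W$, satisfy $f_k(e)=1$, and tend to $0$ uniformly on $E$. Suppose that $s\delta_e-\lambda+\kappa\gg0$, where $\kappa$ is a Radon measure supported in $W^c\cup E$. Then
\[
s\ge\int_Gf_k\dd\lambda-\int_Ef_k\dd\kappa\ge\frac13\int_Gf_0\dd\lambda-\frac1k-|\kappa|(E)\sup_E|f_k|.
\]
Letting $k\to\infty$ and taking the supremum over $f_0$ gives $T_M(W\setminus E)\ge\frac13T(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}(b)]
Choose $f_0$ admissible for $T(W)$ with $\int f_0\dd\lambda\ge T(W)-\ve$. Apply Lemma \ref{lem:down} with a neighborhood $V$ on which $f_0\ge\frac12$. Let $0<\eta\le\min(\delta,\frac14)$ and $\eta_k:=2^{-k}\eta$.

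For $k\ge1$ we construct $F_k$, $\kappa_k$ and $f_k\in P$ with $|f_k|\le\eta_k$ on $F_k$. At step $k$ define on $F_{k-1}$
\[
b_1:=-\frac12,\qquad b_k:=-\frac{f_{k-1}}{4\eta_{k-1}f_0}\quad(k\ge2).
\]
This function is continuous and even, and $|b_k|\le\frac12$. Apply Lemma \ref{lem:riesz}(i) to $F_{k-1},b_k,\kappa_{k-1}$, and then Lemma \ref{lem:up} to the resulting mean, both with tolerance $\eta_k/2$. We obtain $F_k$, a function $\kappa_k$ vanishing off $F_k$, and $g_k\in P$ vanishing wherever $f_0$ does, such that
\[
\pmn{\kappa_k-\kappa_{k-1}}\le\eta_k,\quad g_k(e)=1,\quad\int_Gg_k\dd\lambda\ge-\eta_k,\quad|g_k-f_0b_k|\le\eta_k\ \text{ on }F_k.
\]
Set
\[
f_1:=\tfrac13f_0+\tfrac23g_1,\qquad f_k:=f_{k-1}+4\eta_{k-1}g_k\quad(k\ge2).
\]
On $F_k$ the function $f_k$ equals $g_k-f_0b_k$ times a constant in $(0,1]$. So $|f_k|\le\eta_k$ there, and the induction continues.

Let $E':=\bigcap_kF_k$. The $f_k$ converge uniformly to some $f\in P$ which vanishes off $W\setminus E'$ and satisfies $f(e)=1+4\eta$ and $\int f\dd\lambda\ge\frac13\int f_0\dd\lambda-\eta$. If $\eta$ was chosen small enough, this gives $T(W\setminus E')\ge\frac13T(W)-\ve$.

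Finally, let $h$ be admissible for $T_0(W\setminus E')$. Its support is compact and misses $E'$, so it misses some $F_k$. Then $\int_Hh\kappa_k=0$, and \eqref{eq:bochner} yields $|\int_Hh\kappa_0|\le\pmn{\kappa_k-\kappa_0}\le\delta$. By Lemma \ref{lem:down}, $T_0(W\setminus E')\le\ve$.
\end{proof}

\begin{remark}[The constant $\frac13$]\label{rem:third}
Let $G=W=(\ZZ/3\ZZ)^\NN$ with normalized Haar measure, so that $T(W)=1$. For $x\ne e$ we have $\frac13(\delta_e+\delta_x+\delta_{x^{-1}})-\lambda\gg0$. Hence $T(W\setminus E)\le T_M(W\setminus E)\le\frac13$ for every non-empty compact symmetric $E\not\ni e$. So the factor $\frac13$ cannot be increased in either part of Theorem \ref{thm:gap}.
\end{remark}

\begin{remark}[Euclidean spaces]
For $\Omega\subseteq\RR^d$, the dual constant $T'(\Omega)$ of \cite{KLM} is the supremum of $\ft\mu(\{0\})$ over all positive definite tempered distributions $\mu$ such that $\mu-\delta_0$ is supported in $\Omega^c$. For open sets of finite measure with continuous boundary, they prove that $T(\Omega)T'(\Omega)=1$.

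For any bounded open symmetric $\Omega\ni0$, Remark \ref{rem:T0} gives $\nu:=s\delta_0-\lambda-\tau\gg0$ with $s=T_0(\Omega)$. Regard $\nu$ and $\tau$ as even distributions. Then $\supp\tau\subseteq\Omega^c$, and by the Bochner--Schwartz theorem $\nu$ is tempered with $\ft\nu\ge0$. The choice $\mu:=(\nu+\lambda)/s$ shows that $T'(\Omega)\ge1/T_0(\Omega)$. By Theorem \ref{thm:gap}(b), the product $T(\Omega)T'(\Omega)$ is therefore unbounded as $\Omega$ runs through the open symmetric neighborhoods of $0$ in the unit ball, for every $d\ge1$.
\end{remark}

\end{document}
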